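\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}

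\title[Non-K\"ahler holomorphic symplectic manifolds]{Non-K\"ahler holomorphic symplectic manifolds with hyperk\"ahler reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To every projective hyperk\"ahler manifold with a Lagrangian fibration over a projective space we attach compact non-K\"ahler holomorphic symplectic manifolds with a free action of an elliptic curve. Their symplectic reductions run through the degenerate twistor family, so the hyperk\"ahler factor cannot be split off. In each even dimension at least six this gives examples with fundamental group $\ZZ^2$. Conversely, we show that the Chern class and the periods always have this form when a complex torus acts freely with isotropic orbits and one reduction is compact, simply connected and K\"ahler. We also prove that the identity component of the automorphism group of a compact holomorphic symplectic manifold is solvable, and that it can be non-trivial when $h^{0,1}=0$ and $h^{0,2}=1$.
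\end{abstract}

\maketitle

\section{Introduction}

\subsection{Holomorphic symplectic manifolds}
A complex manifold is \emph{holomorphic symplectic} if it carries a closed non-degenerate holomorphic $2$-form. In the compact K\"ahler case the Beauville--Bogomolov theorem \cite{Bea} says that a finite \'etale cover is the product of a complex torus and of simply connected factors with $h^{2,0}=1$. We call such factors \emph{irreducible hyperk\"ahler manifolds}. All continuous automorphisms come from the torus, the Albanese map is locally trivial, and $b_1$ is divisible by four.

Much less is known without a K\"ahler metric. Simply connected non-K\"ahler examples, the BG-manifolds, were found by Guan \cite{Guan} and reinterpreted by Bogomolov \cite{Bog}. Their deformations are studied in \cite{KV}, their algebraic reductions and automorphisms in \cite{BKKY}, and their Hodge theory in \cite{KR}. Bogomolov's construction is a symplectic reduction. An elliptic curve acts on the Douady space $S^{[n]}$ of a Kodaira surface, the moment map takes values in another elliptic curve, and a BG-manifold is a finite cover of a reduced space. For $n=2$ one obtains a Kummer K3 surface.

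This paper asks which manifolds can occur as such reductions, and more generally which continuous groups act on compact holomorphic symplectic manifolds.

\subsection{Torus actions and their reductions}
Our first result reverses the reduction procedure for an arbitrary projective Lagrangian fibration over $\PP^n$. Such fibrations exist in all known deformation types, including those of O'Grady.

\begin{theoremA}
Let $M$ be a projective irreducible hyperk\"ahler manifold with a Lagrangian fibration $\pi\colon M\to\PP^n$, and let $E$ be an elliptic curve. For every $k\geqslant1$ there is a compact non-K\"ahler holomorphic symplectic manifold $X_k$ of dimension $2nk+2$ with a free holomorphic action of $E$, such that:
\begin{enumerate}
\item The Albanese map $\mu\colon X_k\to A$ is an $E$-invariant submersion onto an elliptic curve, and $\mu^{-1}(0)/E\cong M^k$. The map $\mu$ is not holomorphically locally trivial.
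\item One has $b_1(X_1)=3$, and $b_1(X_k)=2$ for $k\geqslant2$. If $\pi^*\OO(1)$ is primitive, then $\pi_1(X_1)=\ZZ^3$, while for $k\geqslant 2$ the fibers of $\mu$ are simply connected and $\pi_1(X_k)=\ZZ^2$.
\item The universal cover of $X_k$ is not homotopy equivalent to a compact holomorphic symplectic manifold.
\end{enumerate}
\end{theoremA}

By (3), no finite \'etale cover of $X_k$ is a bundle of simply connected compact holomorphic symplectic manifolds over an aspherical base, even up to homotopy. An elliptic K3 surface with a section gives examples with fundamental group $\ZZ^2$ in all even dimensions at least six. We know of no earlier examples with this group. They also yield holomorphic Poisson manifolds with a compact, source simply connected symplectic groupoid (Corollary \ref{cor: groupoid}).

The reductions of $X_k$ are products of Verbitsky's degenerate twistor deformations \cite{Ver}. These deformations are Shafarevich--Tate twists \cite{Mar,AR}, and we use their periodicity to close up the family over an elliptic curve. In real symplectic geometry a related idea was used by Kotschick \cite{Kot}, who built free circle actions with contractible orbits from K3 surfaces, and by Mart\'inez Torres \cite{MT}.

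The second result shows that, on the level of Chern classes and periods, nothing else can happen. Reductions are defined in Section \ref{subsec: reductions}.

\begin{theoremB}
Let a compact complex torus $T=\ft/\Lambda_T$ act freely and holomorphically, with isotropic orbits, on a compact holomorphic symplectic manifold $X$. Assume that one reduction $M$ is compact, simply connected and K\"ahler, and write $M=M_1\times\dots\times M_k$ with $M_i$ irreducible hyperk\"ahler. Then:
\begin{enumerate}
\item The moment map is a submersion of $X$ onto a compact complex torus $\ft^*/\Gamma$.
\item The principal $T$-bundle over $M$ has Chern class $\sum\eta_i\otimes\delta_i$. Here $\delta_i\in\Lambda_T$, and $\eta_i$ is an integral $(1,1)$-class on $M_i$ which is isotropic for the Beauville--Bogomolov--Fujiki form.
\item If $M$ lies over $0$, then the reduced symplectic form over $a\in\ft^*$ has class
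\[
[\Omega_a]=[\Omega_0]+\sum\langle a,\delta_i\rangle\,\eta_i .
\]
\end{enumerate}
In particular, if no $M_i$ has a non-zero isotropic integral $(1,1)$-class, then the bundle is topologically trivial and the periods are constant.
\end{theoremB}

\subsection{Automorphisms}
A group is \emph{Jordan} if its finite subgroups have normal abelian subgroups of uniformly bounded index. It is shown in \cite[Theorem C]{BKKY} that the automorphism group of a BG-manifold is Jordan. Our last result concerns arbitrary holomorphic symplectic manifolds.

\begin{theoremC}
Let $X$ be a compact holomorphic symplectic manifold.
\begin{enumerate}
\item The group $\Aut^0(X)$ is solvable, and its compact subgroups are abelian.
\item If $b_1(X)=0$, then $\Aut^0(X)$ is contractible and torsion-free, and $\Aut(X)$ is Jordan.
\item There is an aspherical example of dimension $8$ with $h^{0,1}(X)=0$, $h^{0,2}(X)=1$ and $\Aut^0(X)\cong\CC^2$.
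\end{enumerate}
\end{theoremC}

The Jordan property in (2) is a short consequence of a theorem of Mundet i Riera \cite{Mun}. Part (3) contrasts with the K\"ahler case, where these Hodge numbers force $X$ to be simply connected \cite{Sch}.

These results fall short of the two central problems in the subject. They give no new simply connected examples, and they do not decide whether $\Aut(X)$ is Jordan for every compact complex manifold (see \cite{LMZ}). We cannot answer even the following special case.

\begin{question}
Is $\Aut(X)$ Jordan for every compact holomorphic symplectic manifold with $b_1(X)>0$?
\end{question}

Section \ref{sec: prelim} collects the results that we quote. Section \ref{sec: periods} introduces the periods of a Lagrangian fibration and shows that they contain a lattice. Theorems A, B and C are proved in Sections \ref{sec: construction}, \ref{sec: converse} and \ref{sec: auto}.

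\section{Preliminaries}\label{sec: prelim}

All manifolds are connected.

\subsection{C-symplectic forms}
A closed complex-valued $2$-form $\Omega$ on a smooth manifold of dimension $4n$ is \emph{C-symplectic} if $\Omega^{n+1}=0$ and $\Omega^n\wedge\overline\Omega{}^n$ vanishes nowhere.

\begin{proposition}[\cite{Ver,BDV}]\label{prop: C-symplectic}
A C-symplectic form $\Omega$ is holomorphic symplectic for a unique complex structure. This structure is given by $T^{0,1}=\ker\Omega$.
\end{proposition}

In particular, a diffeomorphism which preserves $\Omega$ is holomorphic.

\subsection{Hyperk\"ahler manifolds}
Let $(M,\Omega)$ be an irreducible hyperk\"ahler manifold of dimension $2n$. Its Beauville--Bogomolov--Fujiki form $q$ satisfies
\begin{equation}\label{eq: Fujiki}
\int_M x^{2n}=c_M\,q(x)^n\qquad\text{for all }x\in H^2(M,\CC),
\end{equation}
with $c_M>0$. The space $H^{1,1}(M)$ is the $q$-orthogonal complement of $[\Omega]$ and $[\overline\Omega]$, and $q$ has signature $(1,h^{1,1}-1)$ on its real part \cite{Bea,Fuj}.

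A \emph{Lagrangian fibration} is a surjective holomorphic map with connected fibers whose general fiber is Lagrangian. Its smooth fibers are complex tori.

\begin{theorem}[Matsushita \cite{Mat1,Mat2}]\label{thm: Matsushita}
Let $M$ be projective and let $\pi\colon M\to\PP^n$ be a Lagrangian fibration. Then every irreducible component of every fiber is Lagrangian, and $R^1\pi_*\OO_M\cong\Omega^1_{\PP^n}$.
\end{theorem}

\subsection{Reductions}\label{subsec: reductions}
Let a compact complex torus $T=\ft/\Lambda_T$ act freely and holomorphically on a compact holomorphic symplectic manifold $(X,\Omega)$. Finite-dimensional holomorphic representations of $T$ are trivial, so $T$ preserves $\Omega$. We identify $\xi\in\ft$ with the real vector field that it generates, and write $\ft^*$ for the complex dual of $\ft$. The formula
\[
\iota_\xi\Omega=-\langle\alpha,\xi\rangle
\]
defines a closed holomorphic $\ft^*$-valued $1$-form $\alpha$, which is surjective at every point. The \emph{moment map} is its primitive, defined modulo the group $\Gamma\subset\ft^*$ of periods of $\alpha$.

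If the orbits are isotropic, then $\alpha$ descends to $X/T$. The leaves of $\ker\alpha$ on $X/T$ are the \emph{reductions} of $X$. The restriction of $\Omega$ to the preimage of a leaf descends to a holomorphic symplectic form on that leaf.

We normalize the Chern class $c\in H^2(M,\Lambda_T)$ of a principal $T$-bundle over $M$ so that it is represented by the curvature $d\theta$ of a $\ft$-valued connection form $\theta$.

\section{Periods of a Lagrangian fibration}\label{sec: periods}

In this section $(M,\Omega)$ is a projective irreducible hyperk\"ahler manifold and $\pi\colon M\to B=\PP^n$ is a Lagrangian fibration. Let $\eta$ be the Fubini--Study form whose class generates $H^2(B,\ZZ)$. We use the same letter for its pullbacks.

\subsection{Translations}
Let $\beta$ be a \emph{smooth} $(1,0)$-form on an open set $V\subset B$. Define a $(1,0)$-vector field $v_\beta$ on $\pi^{-1}(V)$ by $\iota_{v_\beta}\Omega=\pi^*\beta$. We have $d\pi(v_\beta)=0$ along the smooth fibers, hence everywhere. As $\pi$ is proper, the real field $v_\beta+\bar v_\beta$ is complete. Denote its time-one flow by $\psi_\beta$.

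\begin{lemma}\label{lem: flows}
One has $\pi\circ\psi_\beta=\pi$, $\psi_{\beta+\beta'}=\psi_\beta\circ\psi_{\beta'}$, and
\[
\psi_\beta^*\Omega=\Omega+\pi^*d\beta .
\]
\end{lemma}

\begin{proof}
The first formula is clear. In local coordinates write $\beta=\sum f_j\,dz_j$. The holomorphic fields $v_j=v_{dz_j}$ commute, since the functions $z_j\circ\pi$ Poisson commute. They generate an action of $\CC^n$ which preserves the fibers, and $\psi_\beta$ acts on $\pi^{-1}(b)$ as the element $(f_1(b),\dots,f_n(b))$. This gives the second formula. Finally, the Lie derivative of $\Omega$ along $v_\beta+\bar v_\beta$ is $\pi^*d\beta$, and this form is invariant under the flow.
\end{proof}

\begin{corollary}[{cf.\ \cite{Ver}}]\label{cor: twistor}
For every $t\in\CC$ the form $\Omega+t\eta$ is C-symplectic, and $\pi$ is holomorphic for the corresponding complex structure.
\end{corollary}

\begin{proof}
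Locally on $B$ we have $t\eta=d\beta$ with $\beta$ of type $(1,0)$, and then $\Omega+t\eta=\psi_\beta^*\Omega$.
\end{proof}

\begin{definition}
A \emph{translation} is a diffeomorphism of $M$ which has the form $\psi_\beta$ locally over $B$. A number $t\in\CC$ is a \emph{period} if there is a translation $\psi$ with $\psi^*\Omega=\Omega+t\eta$. The periods form a subgroup $\Per(\Omega)\subset\CC$.
\end{definition}

By Lemma \ref{lem: flows}, any two translations commute. Rescaling $\Omega$ does not change the group of translations, so $\Per(\delta\Omega)=\delta\Per(\Omega)$ for $\delta\in\CC^*$.

\subsection{A lattice of periods}
The next statement is a version, on the level of differential forms, of the description of the Shafarevich--Tate group in \cite{Mar,AR}.

\begin{proposition}\label{prop: lattice}
The group $\Per(\Omega)$ contains a lattice of $\CC$.
\end{proposition}

\begin{proof}
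Let $\Lambda\subset\Omega^1_B$ be the sheaf of holomorphic forms $\lambda$ with $\psi_\lambda=\mathrm{id}$. Such forms are closed by Lemma \ref{lem: flows}. Identify $H^1(B,\Omega^1_B)$ with $\CC$ by means of $[\eta]$.

\emph{Step 1: the image of $H^1(B,\Lambda)$ in $H^1(B,\Omega^1_B)$ consists of periods.} Write a \v Cech cocycle with values in $\Lambda$ as $\lambda_{ij}=\beta_j-\beta_i$, where the $\beta_i$ are smooth $(1,0)$-forms. The forms $d\beta_i$ glue to a closed form $\gamma$ of type $(2,0)+(1,1)$. Its class is $t[\eta]$, where $t$ is, up to sign, the image of the cocycle.

Write $\gamma-t\eta=d\beta$. Then $\bar\partial\beta^{0,1}=0$, so $\beta^{0,1}=\bar\partial f$ for a function $f$. After replacing $\beta$ by $\beta-df$ we may assume that $\beta$ has type $(1,0)$. The maps $\psi_{\beta_i-\beta}$ agree on overlaps and define a translation $\psi$ with $\psi^*\Omega=\Omega+t\eta$.

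\emph{Step 2: comparison with $R^1\pi_*\ZZ$.} Choose a K\"ahler form $\omega$ on $M$ with integral class, and consider the $\OO_B$-linear map
\[
\varphi\colon\Omega^1_B\to R^1\pi_*\OO_M,\qquad \lambda\mapsto[\iota_{v_\lambda}\omega].
\]
A smooth fiber $F=\pi^{-1}(b)$ is a torsor under $T_b^*B/H_1(F,\ZZ)$. The class of $\omega|_F$ is a non-degenerate integral alternating form $e$ on $H_1(F,\ZZ)$, and at $b$ the map $\varphi$ sends $w\in T^*_bB$ to the $(0,1)$-part of $e(w,\cdot)$. Hence $\varphi$ is generically an isomorphism. By Theorem \ref{thm: Matsushita} its determinant is a section of a trivial line bundle, so $\varphi$ is an isomorphism.

Let $N$ be the index of the image of $e\colon H_1(F,\ZZ)\to H^1(F,\ZZ)$. It does not depend on the smooth fiber $F$. Let $j\colon R^1\pi_*\ZZ\to R^1\pi_*\OO_M$ be the natural map. For a local section $u$ of $R^1\pi_*\ZZ$, the form $\lambda=N\varphi^{-1}j(u)$ takes values in $H_1(F,\ZZ)$ at all regular values of $\pi$. Thus $\psi_\lambda$ is the identity on a dense set, and hence everywhere. So $N\varphi^{-1}j$ maps $R^1\pi_*\ZZ$ into $\Lambda$. By Step 1 it remains to show that the image of
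\begin{equation}\label{eq: H1 map}
H^1(B,R^1\pi_*\ZZ)\to H^1(B,R^1\pi_*\OO_M)\cong\CC
\end{equation}
spans $\CC$ over $\RR$.

\emph{Step 3.} By Theorem \ref{thm: Matsushita}, the form $\Omega$ pulls back to zero on a resolution of any component of a fiber. Hence it vanishes on the smooth locus of every subvariety of a fiber. Integrating over the simplices of a semianalytic triangulation, we see that $[\Omega]$ restricts to zero on every fiber.

Let $K\subset H^2(M,\ZZ)$ be the group of classes which vanish on all fibers. The sheaf $R^2\pi_*\ZZ$ is constructible, so the torsion of its stalks is bounded. Therefore $K\otimes\RR$ consists of all real classes which vanish on the fibers. It contains $[\operatorname{Re}\Omega]$ and $[\operatorname{Im}\Omega]$, so it surjects onto $H^2(M,\OO_M)=\CC[\overline\Omega]$.

The Leray spectral sequences of $\ZZ$ and $\OO_M$ now give compatible maps
\[
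K\to H^1(B,R^1\pi_*\ZZ),\qquad H^2(M,\OO_M)\to H^1(B,R^1\pi_*\OO_M).
\]
The second one is injective because $H^2(B,\OO_B)=0$. So the image of \eqref{eq: H1 map} spans $\CC$ over $\RR$.
\end{proof}

\section{The construction}\label{sec: construction}

\subsection{Arbitrary tori}
Let $\pi_i\colon(M_i,\Omega_i)\to\PP^{n_i}$, for $1\leqslant i\leqslant k$, be Lagrangian fibrations as in Section \ref{sec: periods}, with Fubini--Study forms $\eta_i$.

\begin{proposition}\label{prop: construction}
Let $T=\ft/\Lambda_T$ be a compact complex torus and $\delta_1,\dots,\delta_k\in\Lambda_T$. Let $\Gamma\subset\ft^*$ be a lattice such that $\langle\Gamma,\delta_i\rangle\subset\Per(\Omega_i)$ for all $i$. Then there is a compact holomorphic symplectic manifold $X$ with a free holomorphic action of $T$ with isotropic orbits, whose moment map is a submersion $\mu\colon X\to\ft^*/\Gamma$. The fiber over $a$ is a principal $T$-bundle with Chern class $\sum[\eta_i]\otimes\delta_i$ over the reduction
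\[
M_a=\Big(\prod M_i,\ \Omega_a\Big),\qquad\Omega_a=\sum_i\big(\Omega_i+\langle a,\delta_i\rangle\eta_i\big).
\]
\end{proposition}

\begin{proof}
Put $B=\prod\PP^{n_i}$. Choose a smooth principal $T$-bundle $S\to B$ with a connection form $\theta$ such that $d\theta=\sum\eta_i\,\delta_i$. Let $N=S\times_B\prod M_i$. On $Y=N\times\ft^*$ consider the closed form
\[
\Omega_Y=\sum\Omega_i+d\langle a,\theta\rangle=\Omega_a+\langle da\wedge\theta\rangle ,
\]
where $a$ is the projection to $\ft^*$.

The connection splits each tangent space of $Y$ into the sum of a tangent space of $\prod M_i$ and of $\ft\oplus\ft^*$. In this splitting $\Omega_Y$ is the direct sum of $\Omega_a$ and of the standard complex symplectic form. By Corollary \ref{cor: twistor} it is C-symplectic. We give $Y$ the complex structure of Proposition \ref{prop: C-symplectic}.

The torus $T$ preserves $\Omega_Y$, and $\iota_\xi\Omega_Y=-\langle da,\xi\rangle$ for $\xi\in\ft$. This shows that $da$ has type $(1,0)$, so $a$ is holomorphic. The right-hand side is $\CC$-linear in $\xi$, so the action of $T$ is holomorphic. Its orbits are isotropic because $a$ is $T$-invariant.

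Let $\gamma_1,\dots,\gamma_{2r}$ be a basis of $\Gamma$. By assumption there are translations $\psi_{ij}$ of $M_i$ with
\[
\psi_{ij}^*\Omega_i=\Omega_i-\langle\gamma_j,\delta_i\rangle\eta_i .
\]
Define diffeomorphisms of $Y$ by
\[
\tau_j(s,x_1,\dots,x_k,a)=(s,\psi_{1j}(x_1),\dots,\psi_{kj}(x_k),a+\gamma_j).
\]
They commute with each other and with $T$. They preserve $\theta$ and the forms $\eta_i$, which are pulled back from $S$. Hence
\[
\tau_j^*\Omega_Y=\Omega_Y-\sum_i\langle\gamma_j,\delta_i\rangle\eta_i+\langle\gamma_j,d\theta\rangle=\Omega_Y .
\]
We obtain a free, proper and cocompact holomorphic symplectic action of $\Gamma$ on $Y$. The quotient $X=Y/\Gamma$ has the required properties.
\end{proof}

\subsection{Proof of Theorem A}
Write $E=\CC/(\ZZ+\ZZ\tau)$. Put $\delta_1=1$ and $\delta_i=\tau$ for $2\leqslant i\leqslant k$, and let $(M_i,\Omega_i)=(M,\delta_i\Omega)$. By Proposition \ref{prop: lattice} there is a lattice $\Gamma\subset\Per(\Omega)$, and then $\delta_i\Gamma\subset\Per(\Omega_i)$. Let $\mu\colon X_k\to A=\CC/\Gamma$ be given by Proposition \ref{prop: construction}, and write $N_a=\mu^{-1}(a)$.

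We start with (2). Let $m$ be the divisibility of $[\eta]$ in $H^2(M,\ZZ)$. Since $M$ is simply connected, $\pi_1(N)$ is the cokernel of the map $H_2(M^k,\ZZ)\to\ZZ+\ZZ\tau$ given by the Chern class. If $k\geqslant2$, this cokernel is $(\ZZ/m)^2$, and $\pi_1(X_k)$ is an extension of $\ZZ^2$ by it. If $k=1$, then $X_1$ is diffeomorphic to $S^1\times X'$. Here $X'$ is a bundle over $A$ whose fiber is the circle bundle $P\to M$ with Chern class $[\eta]$, and $\pi_1(P)=\ZZ/m$. This proves (2). As $b_1(X_k)$ is not divisible by four, $X_k$ is not K\"ahler.

The universal cover of $X_k$ is therefore homotopy equivalent to a finite cover of $P$ if $k=1$, and to a finite cover of $N$ if $k\geqslant2$. These are closed oriented manifolds of dimensions $4n+1$ and $4nk+2$. Neither number is divisible by four, which proves (3).

We turn to (1). The closed holomorphic $1$-forms and their conjugates together inject into $H^1(X_k,\CC)$. Since $b_1\leqslant3$, the closed holomorphic $1$-forms are the multiples of $da$. The fibers of $\mu$ are connected, so $\mu$ is the Albanese map.

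Every holomorphic vector field on $N_0$ is $E$-invariant. It descends to $M^k$, where it must vanish, so it is tangent to the orbits. Thus $\Aut^0(N_0)=E$, and an isomorphism $N_a\cong N_0$ induces an isomorphism $M_a\cong M^k$.

Suppose that $\mu$ is locally trivial. Then all $M_a$ are isomorphic to $M^k$, and the subspaces $H^{2,0}(M_a)\subset H^2(M^k,\CC)$ lie in one orbit of the countable group $\GL(H^2(M^k,\ZZ))$. Hence $H^{2,0}(M_a)=H^{2,0}(M_b)$ for some $a\neq b$ in $\CC$. This space then contains the non-zero class
\[
[\Omega_a]-[\Omega_b]=(a-b)\sum\delta_i[\eta_i].
\]
By Corollary \ref{cor: twistor} this class has type $(1,1)$ on the K\"ahler manifold $M_a$, a contradiction. \qed

\subsection{A compact symplectic groupoid}
A Poisson manifold is of \emph{strong compact type} if it is integrated by a compact symplectic groupoid with simply connected source fibers \cite{CFM}. The first real example appears in \cite{MT}.

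\begin{corollary}\label{cor: groupoid}
Holomorphic Poisson manifolds of strong compact type exist in every odd dimension at least five.
\end{corollary}

\begin{proof}
Let $M$ be an elliptic K3 surface with a section, let $k\geqslant2$, and put $X=X_k$. The quotient $X/E$ is a holomorphic Poisson manifold of dimension $2k+1$. The compact manifold $\mathcal G=(X\times_AX)/E$ is a groupoid over $X/E$ with the product $[x,y][y,z]=[x,z]$. It is the reduction of $(X,\Omega_X)\times(X,-\Omega_X)$ by the diagonal action of $E$, so it is holomorphic symplectic. The form $\mathrm{pr}_1^*\Omega_X-\mathrm{pr}_2^*\Omega_X$ is multiplicative, and the first projection $\mathcal G\to X/E$ is a Poisson map. The source fibers are the fibers of $\mu$, which are simply connected by Theorem A.
\end{proof}

\section{Torus actions with K\"ahler reductions}\label{sec: converse}

In this section we prove Theorem B. We keep the notation of Section \ref{subsec: reductions}. The following lemma needs no K\"ahler hypothesis. Its second part is the formula of Duistermaat and Heckman \cite{DH}.

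\begin{lemma}\label{lem: DH}
Assume that the orbits of $T$ are isotropic and that one reduction $M$ is compact, of dimension $2m$. Let $c$ be the Chern class of the $T$-bundle over $M$.
\begin{enumerate}
\item The group $\Gamma$ is a lattice, and the reductions are the fibers $M_a$ of a submersion $X/T\to\ft^*/\Gamma$.
\item If $M=M_0$, then $[\Omega_a]=[\Omega_0]+\langle a,c\rangle$ in $H^2(M,\CC)$ for all $a\in\ft^*$.
\item The volume $\int_M(\Omega_a\wedge\overline\Omega_a)^m$ does not depend on $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\widehat Z\to Z=X/T$ be the covering with deck group $\Gamma$ on which $\alpha$ has a primitive $\mu\colon\widehat Z\to\ft^*$. Choose a distribution on $Z$ complementary to the leaves. Constant vector fields on $\ft^*$ lift to complete horizontal fields on $\widehat Z$, because $Z$ is compact. Hence $\mu$ is a trivial smooth bundle with connected fibers. As $\Gamma$ acts freely on $\ft^*$, each fiber maps isomorphically onto a leaf. So the fibers are compact and $\mu$ is proper. Therefore $\Gamma$ acts properly and cocompactly on $\ft^*$, which proves (1).

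The corresponding cover of $X$ is $T$-equivariantly diffeomorphic to $N\times\ft^*$, where $N\to M$ is the given bundle and $\mu$ is the projection. Let $\theta$ be a connection form on $N$. The closed form $\Omega-d\langle\mu,\theta\rangle$ is $T$-invariant and is annihilated by $\ft$. It descends to $M\times\ft^*$, and its restrictions to the slices $M\times\{a\}$ are cohomologous. These restrictions are $\Omega_a-\langle a,d\theta\rangle$, which proves (2).

By (2) the volume is a polynomial in $a$ and $\bar a$. It is invariant under the lattice $\Gamma$, so it is constant.
\end{proof}

\begin{proof}[Proof of Theorem B]
Part (1) is Lemma \ref{lem: DH}(1). Let $2n_i=\dim M_i$, and let $q_i$ be the Beauville--Bogomolov--Fujiki form of $M_i$. Using $H^2(M)=\bigoplus H^2(M_i)$, write $c=\sum c_i$ and
\[
[\Omega_a]=\sum\sigma_i(a),\qquad\sigma_i(a)=\sigma_i+c_i(a),\qquad c_i(a)=\langle a,c_i\rangle .
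\]

We have $[\Omega_a]^{m+1}=0$, where $m=\sum n_i$. One K\"unneth component of this class is a non-zero multiple of $\sigma_i(a)^{n_i+1}\prod_{j\ne i}\sigma_j(a)^{n_j}$. For small $a$ the classes $\sigma_j(a)^{n_j}$ are non-zero. Hence $\sigma_i(a)^{n_i+1}=0$ for small $a$, and so for all $a$. By \eqref{eq: Fujiki} we get $q_i(\sigma_i(a))=0$. Expanding in $a$ gives
\begin{equation}\label{eq: first}
q_i(\sigma_i,c_i(a))=0,\qquad q_i(c_i(a),c_i(b))=0\qquad(a,b\in\ft^*).
\end{equation}

By \eqref{eq: Fujiki} again, the volume of $M_a$ is a fixed non-zero multiple of
\[
\prod_i q_i\big(\sigma_i(a),\overline{\sigma_i(a)}\big)^{n_i}.
\]
Each factor is a polynomial in $a$ and $\bar a$, and the product is a non-zero constant by Lemma \ref{lem: DH}(3). So each factor is constant, which means that
\begin{equation}\label{eq: second}
q_i(\overline{\sigma_i},c_i(a))=0,\qquad q_i\big(c_i(a),\overline{c_i(b)}\big)=0\qquad(a,b\in\ft^*).
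\end{equation}

Let $L_i\subset H^2(M_i,\CC)$ be spanned by all classes $c_i(a)$ and their conjugates. By \eqref{eq: first} and \eqref{eq: second}, it is a totally isotropic subspace of $H^{1,1}(M_i)$. On the other hand, $\operatorname{Hom}(\Lambda_T,\CC)=\ft^*\oplus\overline{\ft^*}$, so $L_i$ is the complexification of the image of
\[
c_i\colon\operatorname{Hom}(\Lambda_T,\ZZ)\to H^2(M_i,\ZZ).
\]
The form $q_i$ has signature $(1,h^{1,1}-1)$ on real $(1,1)$-classes, so this image has rank at most one. The group $H^2(M_i,\ZZ)$ is torsion-free. Therefore $c_i=\eta_i\otimes\delta_i$, where $\delta_i\in\Lambda_T$ and $\eta_i$ is zero or a primitive isotropic $(1,1)$-class. This proves (2), and (3) follows from Lemma \ref{lem: DH}(2).
\end{proof}

\section{Automorphisms}\label{sec: auto}

\subsection{Compact subgroups}
Let $(X,\Omega)$ be a compact holomorphic symplectic manifold of dimension $2n$.

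\begin{lemma}\label{lem: cohomologous}
Every closed holomorphic $2$-form $\Omega'$ cohomologous to $\Omega$ is non-degenerate.
\end{lemma}

\begin{proof}
The form $(\Omega')^n$ is a constant multiple of $\Omega^n$. Both have the same non-zero cohomology class, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem C, parts (1) and (2)]
Let $K$ be a maximal compact subgroup of the connected complex Lie group $\Aut^0(X)$. It is connected, and every compact subgroup is conjugate into it. By Lemma \ref{lem: cohomologous}, the average $\Omega_K$ of $\Omega$ over $K$ is holomorphic symplectic.

For $\xi,\xi'\in\operatorname{Lie}K$, the form $\iota_\xi\Omega_K$ is closed and holomorphic. The function $\Omega_K(\xi',\xi)$ is holomorphic, hence constant. Thus
\[
\iota_{[\xi,\xi']}\Omega_K=d\big(\Omega_K(\xi',\xi)\big)=0,
\]
and $K$ is abelian. A non-trivial complex semisimple group contains a non-abelian compact subgroup, so the Levi factor of $\Aut^0(X)$ is trivial. This proves (1).

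Assume that $b_1(X)=0$. Then all closed holomorphic $1$-forms vanish, so $K$ is trivial. Hence $\Aut^0(X)$ is contractible and torsion-free.

Let $G\subset\Aut(X)$ be finite. By Minkowski's theorem, the subgroup $G_0$ acting trivially on $H^2(X,\QQ)$ has index bounded in terms of $b_2(X)$. Let $\Omega'$ be the average of $\Omega$ over $G_0$. By Lemma \ref{lem: cohomologous}, the real parts of the forms $(1-t)\Omega+t\Omega'$ are cohomologous real symplectic forms. By Moser's theorem, $G_0$ is conjugate by a diffeomorphism to a subgroup of $\Symp(X,\operatorname{Re}\Omega)$. The symplectomorphism group of a compact symplectic manifold with $b_1=0$ is Jordan \cite{Mun}. So $G$ has an abelian subgroup of bounded index, and hence a normal one.
\end{proof}

\subsection{An example with vector fields}
Let $\fn$ be the complex nilpotent Lie algebra with basis $e_1,\dots,e_8$ and brackets $[e_i,e_j]=(j-i)e_{i+j}$, where $e_l=0$ for $l>8$. Let $G$ be the corresponding simply connected group. Denote by $x_1,\dots,x_8$ the dual left-invariant holomorphic forms, and abbreviate $x_{ij}=x_i\wedge x_j$, and so on. Then
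\[
dx_l=-\sum_{i<j,\ i+j=l}(j-i)\,x_{ij}.
\]
The form
\[
\Omega=7x_{18}+5x_{27}+3x_{36}+x_{45}
\]
is non-degenerate. It is the complexification of a symplectic form of Babenko and Taimanov \cite{BT}. Let $\zeta$ be a primitive cube root of unity, and let $\sigma$ be the automorphism $e_l\mapsto\zeta^le_l$.

\begin{lemma}\label{lem: Lie cohomology}
The form $\Omega$ is closed, $H^1(\fn)^\sigma=0$, and $H^2(\fn)^\sigma=\CC[\Omega]\neq0$.
\end{lemma}

\begin{proof}
Give $x_l$ weight $l$. The differential preserves weights, and the $\sigma$-invariant forms are spanned by those of weight divisible by $3$. The $1$-forms $x_3$ and $x_6$ are not closed, so $H^1(\fn)^\sigma=0$.

We now consider $2$-forms. In weight $3$ the form $x_{12}$ is exact. In weight $6$ there are two monomials, $x_{15}$ and $x_{24}$, and $dx_{15}=x_{123}\ne0$. So the closed forms are the multiples of $dx_6$. In weight $9$ there are no non-zero exact forms, and
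\begin{align*}
dx_{18}&=4x_{126}+2x_{135}, & dx_{27}&=-5x_{126}+x_{234},\\
dx_{36}&=-x_{126}-4x_{135}-2x_{234}, & dx_{45}&=-2x_{135}+x_{234}.
\end{align*}
Here $d$ has rank three and its kernel is spanned by $\Omega$. In weight $12$ the form $dx_{48}$ involves $x_{138}$, while $dx_{57}$ involves $x_{147}$ and does not involve $x_8$. So they are independent. In weight $15$ the form $dx_{78}$ involves $x_{168}$, so it is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem C, part (3)]
Identify $G$ with $\fn$, with the Campbell--Hausdorff product $*$. Put $L=\bigoplus\ZZ[\zeta]e_l$. Let $D$ be a common denominator of the coefficients of the Campbell--Hausdorff polynomial, and let $m=3D$. This is an even number. For $x,y\in L$ we have
\[
(mx)*(my)\in m(x+y+3L).
\]
Hence $\Delta_1=mL$ is a $\sigma$-invariant lattice in $G$. The map $\Delta_1\to L/3L$, $mx\mapsto x$, is a homomorphism with kernel $\Delta=3mL$.

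Let $\Delta'\subset\Delta_1\rtimes\langle\sigma\rangle$ be generated by $\Delta$ and $g=(me_3,\sigma)$. Since $g^3=3me_3$, the group $\Delta$ is normal of index three in $\Delta'$.

We claim that $\Delta'$ is torsion-free. Otherwise it contains an element $(y,\sigma)$ of order three, where
\[
y=m\big(3u_1e_1+3u_2e_2+(1+3u_3)e_3+\dots\big),\qquad u_i\in\ZZ[\zeta].
\]
Its cube is $y*\sigma(y)*\sigma^2(y)$. The $e_3$-coordinate of the cube is
\[
3m(1+3u_3)+\tfrac{9m^2}{2}z=3m\big(1+3u_3+3\tfrac m2z\big)
\]
for some $z\in\ZZ[\zeta]$. This is non-zero, which proves the claim.

So $\Delta'$ acts freely, properly and cocompactly on $G$, by left translations composed with powers of $\sigma$. It preserves $\Omega$. Thus $X=\Delta'\backslash G$ is a compact aspherical holomorphic symplectic manifold of dimension $8$.

By Sakane's theorem \cite{Sak}, the groups $H^q(\Delta\backslash G,\OO)$ are computed by left-invariant $(0,q)$-forms. So $H^q(X,\OO_X)$ is the complex conjugate of $H^q(\fn)^\sigma$. Lemma \ref{lem: Lie cohomology} gives $h^{0,1}(X)=0$ and $h^{0,2}(X)=1$. In particular $b_1(X)=0$, since $H^1(X,\RR)$ injects into $H^1(X,\OO_X)$.

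The holomorphic vector fields on the parallelizable manifold $\Delta\backslash G$ are the left-invariant ones. Those which descend to $X$ form the abelian algebra $\fn^\sigma=\langle e_3,e_6\rangle$. By part (2) the group $\Aut^0(X)$ is contractible, so it is isomorphic to $\CC^2$.
\end{proof}

\end{document}
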